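\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\x{{\bf x}}
\def\r{{\bf r}}
\def\f{{\bf f}}
\def\q{{\bf q}}
\def\p{{\bf p}}
\def\v{{\bf v}}
\def\u{{\bf u}}
\def\e{{\bf e}}
\def\ii{{\rm i}}
\def\LL{{\cal L}}
\begin{document}
\title{Inertial range intermittency without opening of phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The intermittency corrections $\delta\zeta_m=\zeta_m-m/3$ are derived,
with proof, for the Navier-Stokes equation restricted to a geometrically
scaling set of wave vectors. We construct a family of such sets, with a
fixed number of wave vectors per level and one parameter $\lambda$, and
consider flows with cubic symmetry which are stirred deterministically on
a large scale. For small $\lambda>0$ the scale resolved corrections are
{\it nonzero} in the inertial subrange, however large the Reynolds number
is. To leading order they have the log-normal form
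$\delta\zeta_m=-\mu m(m-3)/18$ with $\mu=\mu_0\lambda^2$, where $\mu_0>0$
is determined by the triad couplings. For small $\lambda<0$ they vanish.
Thus the Navier-Stokes nonlinearity can sustain inertial range
intermittency even if the number of modes does not grow with the wave
number.

\newpage
Turbulent signals look more burst-like the smaller the scale on which they
are examined \cite{bat49}. This is measured by the exponents of the
velocity differences,
\begin{equation}
\langle|\v_r|^m\rangle=\langle|\u(\x+\r,t)-\u(\x,t)|^m\rangle
\propto r^{\zeta_m}.
\label{sf}
\end{equation}
The classical theory (K41) predicts $\zeta_m=m/3$ \cite{kol41}. For the
corrections $\delta\zeta_m=\zeta_m-m/3$ Kolmogorov later proposed
\begin{equation}
\delta\zeta_m=-\mu\,m(m-3)/18 ,
\label{k62}
\end{equation}
on the basis of a hypothesis which leaves $\mu$ undetermined \cite{kol62}.

Grossmann and Lohse \cite{gl} computed the corrections scale by scale,
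solving the Navier-Stokes equation numerically on a geometrically scaling
set of wave vectors \cite{egg91}. In the inertial subrange (ISR) they could
hardly distinguish them from zero. They left two explanations open. Either
ISR intermittency needs the growth of the number of modes with the wave
number, the opening of phase space. Or the nonlinearity produces no ISR
intermittency at all when $Re$ is large. Later numerical work found
corrections that decrease with $Re$ \cite{gllp}, and showed that removing
modes suppresses intermittency \cite{glr,lan15,kan26}. Uhlig and Eggers
\cite{uhl}, however, argued from simulations and a Langevin model that
locally coupled wave sets retain nonzero corrections.

The closest analytical results concern other equations. Mailybaev
\cite{mai21} proved anomalous scaling for a shell model with one limit
cycle per scale, but this model is not quadratic and does not conserve
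energy. For an energy conserving dyadic model with noise on every scale he
recently obtained (\ref{k62}) by a formal expansion, assuming a hidden
statistical symmetry \cite{mai26}, see also \cite{mt26}. Armstrong and
Zahedi \cite{az26} proved log-normal exponents, to leading order in a
small parameter, for the linear problem of a passive scalar in a random
flow. We know of no earlier proof of anomalous exponents for a truncation
of the Navier-Stokes equation, or for any deterministic, quadratic and
energy conserving shell model. Such a proof is given here.

We use the equations of \cite{gl}. The velocity is
$\sum_{\p\in K}\u(\p,t)\exp(\ii\p\cdot\x)$ with $\p\cdot\u(\p)=0$, and
\begin{equation}
\dot\u(\p)=-\ii\,{\cal P}(\p)\!\!\sum_{\q,\q'\in K,\ \q+\q'=\p}\!\!
(\p\cdot\u(\q))\,\u(\q')-\nu p^2\u(\p)+\f(\p),
\label{ns}
\end{equation}
where ${\cal P}(\p)$ projects onto the plane normal to $\p$. The force is
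\begin{equation}
\f(\p)=\epsilon\,\u(\p)\Big/\sum_{\q\in K_{in}}|\u(\q)|^2
\quad\hbox{for }\p\in K_{in},\qquad \f(\p)=0\quad\hbox{otherwise}.
\label{force}
\end{equation}
No triad within $K$ is dropped and no coupling is changed.

Our wave set is built as follows. Let $S(a,b)$ and $T(a,b)$ be the orbits
of $(a,b,0)$ and $(a,b,b)$ under the cubic group of the 48 signed
permutations. Put
\[
\alpha=2+\lambda,\qquad\beta=1,\qquad A=\alpha+\beta,\qquad B=\alpha-\beta .
\]
$K_0$ consists of the eleven orbits in Table 1, each with 24 vectors, and
$K=\cup_{l=0}^{l_{max}}32^lK_0$. Eight orbits per level form a chain. We
label them $x_j$ and call their wave numbers $k_j$, where
$j=0,\dots,J=8l_{max}+7$. The other three, $z_l,y_l,w_l$, will act as an
oscillator. $K_{in}$ is the orbit $x_0$. We choose units with
$\epsilon=24$ and put $Re=1/\nu$.

To exclude accidental triads we call $\lambda$ {\it admissible} if it is
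rational and there is no nontrivial relation $n_1\alpha+n_2\beta=0$ in
which $n_1$ and $n_2$ are sums of three numbers from
$\{0,\pm2^i:i\in\mathbb Z\}$. A nonzero sum of this kind can be written with
terms at most four times its modulus, so these sums form a closed countable
set. The excluded ratios $\alpha/\beta$, for which we may take
$1\le|n_1|\le2$, therefore also form a closed countable set. Hence
admissible $\lambda$ are dense. As $\lambda$ is rational, the flow is
periodic in space.

We consider {\it symmetric} flows, $\u(g\p)=g\u(\p)$ for all $g$ in the
cubic group. This property is preserved by (\ref{ns}). Brackets denote time
averages, taken along any sequence of averaging times tending to infinity
for which they converge. In (\ref{sf}) they include the space average. The
scale resolved corrections between two chain wave numbers $p<p'$ are
\[
\delta\zeta_m(p,p')=
-\frac{\ln\big(\langle|\u(\p')|^m\rangle/\langle|\u(\p)|^m\rangle\big)}
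{\ln(p'/p)}-\frac m3 .
\]

Our result is the following.

\medskip\noindent{\bf Theorem.} {\it Let $0<\chi<1/4$ and $m_0>0$. For
every admissible $\lambda$ of sufficiently small modulus there are
constants $Re_0$ and $C$ with this property. If $Re\ge Re_0$ and
$32^{l_{max}}\ge Re$, then for all initial data in the nonempty open set
(\ref{init}) of symmetric flows, all $0\le m\le m_0$, and all chain wave
numbers $p<p'\le Re^{3/4-\chi}$,
\begin{equation}
\Big|\,\delta\zeta_m(p,p')+\mu\,\frac{m(m-3)}{18}\,\Big|
\le\chi\,\mu\,\frac{|m(m-3)|}{18}+\frac{C}{\ln(p'/p)} .
\label{main}
\end{equation}
Here
\[
\mu=\mu_0\lambda^2\quad\hbox{for }\lambda>0,\qquad
\mu=0\quad\hbox{for }\lambda<0,
\]
and $\mu_0$ is the strictly positive number (\ref{mu0}). The same holds
with $\langle|\u(\p)|^m\rangle$ replaced by the structure function
(\ref{sf}) at $r=1/p$, for any direction of $\r$.}
\medskip

The constant $C$ does not depend on $Re$, so the last term in (\ref{main})
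is only a finite size correction. For $\lambda>0$ the flatness
$\langle|\u(\p)|^4\rangle/\langle|\u(\p)|^2\rangle^2$ grows without bound,
as a power of $p$ with exponent between $(1-\chi)4\mu/9$ and
$(1+\chi)4\mu/9$.

Several ideas in the proof are borrowed. Miller \cite{mil23} used discrete
symmetry to reduce a Fourier-restricted Euler equation to a dyadic model.
He restricts the polarizations by an additional projection, whereas here
the mirror symmetries fix them. Our couplings resemble the pump and rotor
gates of Tao \cite{tao16}, and one oscillator per scale is the mechanism of
\cite{mai21}. The bare chain is a Desnyansky-Novikov model \cite{dn74},
whose K41 state is known to be attracting \cite{cfp,cf09}. The weights
$2^{-j}$ in steps (vi) and (ix) come from \cite{bfm}. Blocks of scales, as
in step (viii), are also used in \cite{az26}.

The proof has nine steps.

\medskip
(i) {\it The triads.} For admissible $\lambda$ a triad condition holds
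identically in $\alpha,\beta$, so we may treat all components as linear
forms in $\alpha,\beta$. First add two vectors of the same orbit. Going
through the signed permutations, the sums which are of type $S$ or $T$ with
linearly independent parameters are
\begin{align*}
S(a,b)+S(a,b):&\quad T(2a,b),\ T(2b,a),\ S(2a,2b),\ S(a+b,a-b),\\
T(a,b)+T(a,b):&\quad S(2a,2b),\ S(a+b,a-b),\ T(2b,a\pm b),\ T(2a,2b).
\end{align*}
Comparison with Table 1 leaves $x_j+x_j\to x_{j+1}$ and, on each level,
$x_0+x_0\to z$, $z+z\to x_2$ and $y+y\to z$.

Next take three different orbits. Let
$\Lambda_0=\mathbb Z\alpha+\mathbb Z\beta$,
$\Lambda_1=\mathbb ZA+\mathbb ZB$ and $\Lambda_{i+2}=2\Lambda_i$. Each
lattice has index 2 in the preceding one. The {\it depth} of a form is the
largest $i$ such that it lies in $\Lambda_i$. The depth of a vector is the
smallest depth of its components. It is listed in Table 1 and grows by 10
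per level. In a triad the smallest depth $d$ must occur an even number of
times in each coordinate.

If all three vectors have depth $d$, the orbits are $x_0,y,w$ or
$x_1,x_2,z$. In the first case depth $d$ occurs five times, which is odd.
In the second case the coordinate in which the $x_1$ vector vanishes gives
$\pm A\pm B=0$, which is false. So exactly two vectors have depth $d$, and
they carry it in the same coordinates. For two of $x_1,x_2,z$ the sum has a
component $\pm A\pm B$ and thus depth 2. For $x_5,x_6$ it has a component
$8(\pm\alpha\pm\beta)$ and thus depth 7. Neither depth occurs in $K$. There
remains $(\beta,B,0)$ plus $(\pm\alpha,\pm2B,0)$ or $(\pm\alpha,0,\pm2B)$.
Only one of these sums is in $K$:
\begin{equation}
(\beta,B,0)+(\alpha,-2B,0)=(A,-B,0),\qquad\hbox{that is,}\quad y+w\to x_1 .
\label{rot}
\end{equation}

(ii) {\it The amplitude equations.} Every $\p\in K$ lies in a mirror plane.
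Symmetry, reality and incompressibility therefore make $\u(\p)$ equal to
$\ii\,\e(\p)$ times one real amplitude per orbit. Here $\e(g\p)=g\e(\p)$,
and
\[
\e=(b,-a,0)/p\ \hbox{ at }(a,b,0),\qquad
\e=(2b,-a,-a)/(\sqrt2\,p)\ \hbox{ at }(a,b,b).
\]
Changing the sign of $a$ or $b$, or exchanging the parameters of $S$, only
reverses the sign of the amplitude. By (\ref{ns}), a pair $\q+\q'=\p$
drives the amplitude at $\p$ with the coefficient
$[(\p\cdot\e(\q))\e(\q')+(\p\cdot\e(\q'))\e(\q)]\cdot\e(\p)$. This gives
\[
\begin{array}{lll}
(a,b,0)+(a,0,b)&S(a,b)\to T(2a,b)&2\sqrt2\,ab/p,\\
(a,b,b)+(a,b,-b)&T(a,b)\to S(2a,2b)&4ab/p,\\
(a,b,\pm b)+(b,-a,\mp b)&T(a,b)\to S(a+b,b-a)&4ab/p,\\
(a,b,b)+(b,a,b)&T(a,b)\to T(2b,a+b)&\sqrt2\,(a-b)(a+2b)/p,
\end{array}
\]
where the third line is the sum over both pairs. Each triad conserves
energy and all orbits have equal size, which fixes the back reaction on the
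source. For the planar triad (\ref{rot}) the same formula gives, for
$x_1,y,w$ in this order, the coefficients $k_w^2-k_y^2$, $k_1^2-k_w^2$,
$k_y^2-k_1^2$, each multiplied by $B(\alpha+2\beta)/(k_1k_yk_w)$.

We denote the amplitudes by the names of the orbits. The signs of the $x_j$
are chosen so that all chain couplings $g_j$ are positive; then $x_2$ is
the amplitude of $T(2B,A)$. We take $z$ to be the amplitude of
$T(-2\beta,B)$, and absorb the remaining sign in $w$. Then (\ref{ns}) is
{\it exactly}
\begin{equation}
\begin{aligned}
\dot x_j&=g_{j-1}x_{j-1}^2-g_jx_jx_{j+1}-\nu k_j^2x_j+G_j,\\
\dot z&=\lambda\gamma_1x_0^2-\gamma_2x_2z-\gamma_3y^2-\nu k_z^2z,\\
\dot y&=\gamma_3zy+\omega_1x_1w-\nu k_y^2y,\\
\dot w&=-\omega_2x_1y-\nu k_w^2w,\\
G_0&=-\lambda\gamma_1x_0z,\qquad G_1=(\omega_2-\omega_1)yw,\qquad
G_2=\gamma_2z^2,
\end{aligned}
\label{amp}
\end{equation}
with $G_3=\dots=G_7=0$. The oscillator is written for level 0. On level $l$
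the indices are shifted by $8l$, and couplings and wave numbers are
multiplied by $32^l$. For $j=0$ the first term is replaced by the force
$1/x_0$, and $x_{J+1}=0$. We have $\gamma_1=\sqrt2A/k_z$,
$\gamma_2=2\sqrt2\,\alpha(3\beta-\alpha)/k_2$ and
$\gamma_3=2\sqrt2\,\beta B/k_z$. All constants are smooth in $\lambda$, and
at $\lambda=0$
\[
\gamma_1=\sqrt3,\quad\gamma_2=4/\sqrt{11},\quad\gamma_3=2/\sqrt3,\quad
\omega_1=2/\sqrt{10},\quad\omega_2=8/\sqrt{10}.
\]
The source of $z$ is proportional to $\lambda$ because its triad becomes
equilateral at $\lambda=0$.

\medskip
(iii) {\it A trapping region.} Put $\theta=2^{5/12}$. The numbers
$\bar x_j$ with $\ln\bar x_j=\sum_{n\ge0}(-1/2)^{n+1}\ln g_{j+n}$ satisfy
$g_j\bar x_j^2\bar x_{j+1}=1$ and $\bar x_{j+8}=32^{-1/3}\bar x_j$. They are
the K41 state of the bare chain. Write $x_j=\bar x_jX_j$ and
\[
\tau_j=\bar x_j^2\asymp\theta^{-j},\qquad
\nu_j=\nu k_j^2\tau_j\asymp\nu\theta^{2j},\qquad
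s_j=\theta^{3j}/k_j^2\asymp1,
\]
where $\asymp$ means equality up to bounded factors. The chain obeys
\begin{equation}
\tau_j\dot X_j=P_j-X_jD_j+F_j,
\label{chain}
\end{equation}
with $P_j=X_{j-1}^2$, $P_0=1/X_0$, $D_j=X_{j+1}+\nu_j$ and
$F_j=\bar x_jG_j$. We also need
\[
h_j=\dot X_j/X_j,\qquad\Gamma_j=D_j/\tau_j,\qquad\sigma_j=\nu_j/X_j .
\]
Thus $\Gamma_j$ is the local relaxation rate and $\sigma_j$ the inverse
local Reynolds number. For each oscillator put
\[
y=\sqrt I\cos\varphi,\quad w=-\sqrt{I\omega_2/\omega_1}\,\sin\varphi,\quad
Q_l=\frac{I_l}{|\lambda|x_{8l}^2},\quad Z_l=\frac{z_l}{x_{8l+1}} .
\]

The initial data of the theorem are those with
\begin{equation}
X_j>0,\quad|h_j|<|\lambda|s_j\Gamma_j,\quad|Z_l|<|\lambda|,\quad0<Q_l<1
\label{init}
\end{equation}
for all $j,l$. This open set is not empty. Solve
$X_{j-1}^2=X_j(X_{j+1}+\nu_j)$ downwards from $X_J>0$. As $X_J$ runs from 0
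to $\infty$, so does $X_0^2D_0$, and the value 1 gives a steady state of
the bare chain. Add $z_l=0$ and small nonzero $y_l,w_l$.

We claim that there are constants $C_1,C_2>1$ such that, with
$\eta=C_2|\lambda|$,
\begin{equation}
X_j>0,\quad|h_j|\le\eta s_j\Gamma_j,\quad|Z_l|\le C_1|\lambda|,\quad
0<Q_l\le12
\label{trap}
\end{equation}
for all $j,l$ and all times. The energy is bounded, so $X_j$ and $I_l$
cannot reach zero in finite time while (\ref{trap}) holds. It suffices to
exclude a first time $t_*$ at which one of the upper bounds is attained.
In steps (iv)--(vi) we assume (\ref{trap}) on $[0,t_*]$.

The constants $c,C$ in these steps do not depend on $C_1$, $C_2$,
$\lambda$, $\nu$, the indices or the time. We fix $C_1$ and $C_2$ first,
then take $|\lambda|$ small, and then $\nu$ small. The symbol $o(1)$ refers
to $\lambda\to0$. By {\it local units} at level $l$ and time $t_1$ we mean
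that level $l$ is renumbered as 0, and that velocities and time are
rescaled so that the couplings are those of level 0 and $X_0(t_1)=1$. The
viscosity is then $\asymp\sigma_{8l}(t_1)$.

\medskip
(iv) {\it The instantaneous spectrum.} By (\ref{trap}),
$|F_j|\le C|\lambda|X_jD_j$ for $j\equiv0$, and $|F_j|\le C|\lambda|P_j$ for
$j\equiv1,2\pmod 8$. So (\ref{chain}) gives $P_j=(1+O(\eta))X_jD_j$. In
terms of the fluxes $\Pi_j=X_j^2X_{j+1}$, $\Pi_{-1}=1$, and the multipliers
$M_j=X_j/X_{j-1}$ this reads
\begin{gather}
\Pi_{j-1}=(1+O(\eta))(\Pi_j+\nu_jX_j^2),\label{flux}\\
M_j^2(M_{j+1}+\sigma_j)=1+O(\eta)\qquad(1\le j\le J).\label{mult}
\end{gather}
From (\ref{flux}), $\nu_JX_J^2\le e^{C\eta(J+1)}$. The condition
$32^{l_{max}}\ge Re$ gives $\nu_J\ge c\theta^{J/2}$ with $J$ large. Hence
$\sigma_J\ge1$ and $M_J\le2$.

Let $M_j$ be the largest multiplier, and suppose $j<J$. By (\ref{mult}),
$M_{j+1}$ and $\sigma_j$ are at most $2M_j^{-2}$. Since
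$M_{j+1}\sigma_{j+1}\le C\sigma_j$, the left side of (\ref{mult}) at $j+1$
is at most $4M_j^{-3}+CM_j^{-4}$. So all multipliers are bounded above.
Then (\ref{mult}) gives $D_j\ge cX_j$ for $j\ge1$. This also holds for
$j=0$, because $X_0^2\le CD_1^2$ and $D_1\asymp X_1+\nu_1\asymp D_0$.
Finally $X_j^3\le C\Pi_{j-1}$ and $\Pi_i\le CX_i^3$. With (\ref{flux}) we
obtain
\begin{equation}
P_j\asymp X_jD_j,\quad D_j\asymp X_j+\nu_j\asymp D_{j+1},\quad
X_j\le Ce^{C\eta(j-i)}X_i\quad(j\ge i).
\label{shape}
\end{equation}

If $\sigma_j$ is small, $D_j\ge cX_j$ implies $M_{j+1}\ge c$ and
$\sigma_{j+1}\le C\sigma_j$. So $\sigma$ stays below $\sigma_j^{1/2}$ for
at least $c\ln(1/\sigma_j)$ further sites. On these sites (\ref{mult})
reads $\ln M_i=-\frac12\ln M_{i+1}+O(\eta+\sigma_j^{1/2})$. Iteration gives
$|\ln M_{j+1}|\le C(\eta+\sigma_j^\kappa)$ for some $0<\kappa\le1/2$.
Towards smaller $j$ we always have $\sigma_{j-1}\le C\sigma_j$. If
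$\sigma_n$ is small, the eight preceding multipliers are therefore close to
1, and $\sigma_{n-8}=\theta^{-16}\sigma_nX_n/X_{n-8}\le\theta^{-8}\sigma_n$.
Thus there is $\sigma_*>0$ such that $\sigma_n\le2\sigma_*$ implies
\begin{equation}
\sigma_j\le C\theta^{j-n}\sigma_n,\qquad
|\ln M_{j+1}|\le C(\eta+\sigma_j^\kappa)\qquad(j\le n).
\label{near}
\end{equation}
At the forced site $X_0^2D_0=1+O(\eta)$. Hence $X_0\asymp1$,
$\sigma_0\le C\nu$ and $|\ln X_0|\le C(\eta+\sigma_0^\kappa)$.

We note two more consequences. First,
\begin{equation}
\Gamma_j\ge c\Gamma_i\qquad(j\ge i).
\label{rates}
\end{equation}
For $\sigma_j\le\sigma_*$ this follows from (\ref{near}). Otherwise let
$j'$ be the first index in $[i,j]$ with $\sigma_{j'}>\sigma_*$. Then
$\Gamma_j\ge\nu k_j^2\ge c\Gamma_{j'}$, and either $j'=i$ or
$\Gamma_{j'}\asymp\Gamma_{j'-1}\ge c\Gamma_i$. Second, (\ref{amp}),
(\ref{trap}) and (\ref{shape}) give, on level 0,
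$|\dot y|+|\dot w|\le C\Gamma_1\sqrt I$ and
$|\dot z|\le CC_1|\lambda|X_1\Gamma_1$, and likewise on the other levels.
So for small $\lambda$
\begin{equation}
|F_j|\le C|\lambda|X_jD_j,\qquad|\dot F_j|\le C|\lambda|X_jD_j\Gamma_j .
\label{F}
\end{equation}

(v) {\it The oscillators.} We use local units. In
\begin{equation}
\dot Z=(\lambda\gamma_1x_0^2-\gamma_3y^2)/x_1
-(\gamma_2x_2+\nu k_z^2+h_1)Z
\label{Z}
\end{equation}
the first term is $O(|\lambda|\Gamma_1)$, and the last bracket is at least
$c\Gamma_1$. So $|Z|$ cannot reach $C_1|\lambda|$ if $C_1$ is large. This
fixes $C_1$. Next,
\begin{equation}
\begin{aligned}
\dot I/I&=2\gamma_3z\cos^2\varphi
-2\nu(k_y^2\cos^2\varphi+k_w^2\sin^2\varphi),\\
\dot\varphi&=\sqrt{\omega_1\omega_2}\,x_1+O(|z|+\nu).
\end{aligned}
\label{I}
\end{equation}
If $\sigma_0\ge|\lambda|^{1/2}$, the viscous term dominates both $z$ and
$h_0$, which are $O((C_1|\lambda|+\eta)\Gamma_0)$. Then $Q$ decreases and
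cannot reach 12.

Now let $\sigma_0(t_1)\le|\lambda|^{1/2}$. We first show that
$X_0(t)=1+o(1)$ for $|t-t_1|\le1/|\lambda|$. Choose $i$ with
$\theta^{-i}\asymp|\lambda|$. As long as $1/2\le X_0\le2$, (\ref{near})
gives $X_0/X_{-i}=1+o(1)$, while $|h_{-i}|\le C\eta|\lambda|$. So
$\ln X_{-i}$ changes by $O(\eta)$ only, and the claim follows by continuity.
If the chain begins after site $-i$, use the bound on the forced site
instead.

On this time interval we therefore have $x_j=\bar x_j+o(1)$ for $j=0,1,2$,
$\dot I/I=o(1)$ and $2\dot\varphi=\Omega+o(1)$. Here
\[
\Omega=2\sqrt{\omega_1\omega_2}\,\bar x_1,\qquad\gamma=\gamma_2\bar x_2 ,
\]
and constants may be evaluated at $\lambda=0$. Variation of constants in
the equation for $z$ gives
\[
z=\frac{\lambda\gamma_1\bar x_0^2-\gamma_3I/2}{\gamma}
-\frac{\gamma_3I}2\,{\rm Re}\,\frac{e^{2\ii\varphi}}{\gamma+\ii\Omega}
+o(\lambda),
\]
up to an exponentially decaying transient of size $O(C_1\lambda)$. We
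insert this in (\ref{I}). The terms containing $e^{2\ii\varphi}$ or
$e^{4\ii\varphi}$ are, up to $o(\lambda)$, time derivatives of quantities
of size $O(\lambda)$. They contribute $o(1)$ to the integral. Hence for
$t<t'$ in the interval
\begin{equation}
\ln\frac{Q(t')}{Q(t)}\le
|\lambda|g_*\int_t^{t'}\Big({\rm sgn}\,\lambda-\frac Q{Q_*}\Big)dt''+o(1),
\qquad Q_*=\frac{6(\gamma^2+\Omega^2)}{3\gamma^2+2\Omega^2},
\label{avg}
\end{equation}
where $g_*=\gamma_1\gamma_3\bar x_0^2/\gamma>0$. Only the viscous term was
dropped, so equality holds if $\sigma_0\le\lambda^2$. Note that $2<Q_*<3$.

Suppose $Q(t_*)=12$, and take $t_1=t_*$. The integrand in (\ref{avg}) is at
most $-1$ where $Q\ge6$. If $Q\ge6$ during the whole preceding time
$1/|\lambda|$, then $Q>12$ at its beginning, which is impossible.
Otherwise, since $Q<1$ initially, there is a last time in this interval at
which $Q=6$. Then (\ref{avg}) gives $\ln2\le o(1)$, again impossible.

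\medskip
(vi) {\it The chain.} Suppose $|h_n|=\eta s_n\Gamma_n$ at $t_*$. Let
$\sigma^*$ be a large constant, and first assume $\sigma_n\ge\sigma^*$.
Divide (\ref{chain}) by $X_n$ and differentiate:
\[
\tau_n\dot h_n=\frac{P_n}{X_n}(2h_{n-1}-h_n)-X_{n+1}h_{n+1}
+\frac{\dot F_n-F_nh_n}{X_n}.
\]
We have $X_{n+1}/D_n\le C/\sigma^*$, and
$s_j\Gamma_j=\nu\theta^{3j}(1+O(1/\sigma^*))$ for $j=n-1,n$. As
$2\theta^{-3}=2^{-1/4}$, it follows with (\ref{F}) that
\[
\frac{d|h_n|}{dt}\le\eta s_n\Gamma_n^2\,
\big[\,2^{-1/4}-1+O(1/\sigma^*+1/C_2+\eta)\,\big].
\]
The bound $\eta s_n\Gamma_n$ itself changes only at the rate
$O(\eta^2\Gamma_n^2)$. For large $\sigma^*$ and $C_2$ it therefore cannot
be reached from below. This fixes $\sigma^*$.

Now assume $\sigma_n<\sigma^*$. Let $d\le n$ be the last site with
$\sigma_d\le\sigma_*$ at $t_*$. By (\ref{shape}), $\sigma_j$ grows
geometrically from $d+1$ to $n$. So $n-d\le C$, and $X_n\asymp X_d$. We
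renumber the sites so that $d=0$, and rescale so that $X_0(t_*)=\tau_0=1$.
Consider the interval $[t_*-t_0,t_*]$, with $t_0$ to be chosen. For small
$\lambda$, $X_0$ stays within a factor 2 of 1 there, so (\ref{near}) holds
up to site 0. With $V_j=\dot X_j$, (\ref{shape})--(\ref{F}) give for all
$j$
\begin{equation}
|V_j|\le C\eta\,\theta^je^{C\eta|j|},\qquad
\dot F_j^2/D_j\le C\lambda^2\theta^{2j}e^{C\eta|j|}.
\label{env}
\end{equation}
For the second bound we used $X_j^2D_j^3\asymp X_{j-1}^3X_{j-2}^2$. On the
first two sites of the chain $D_j\asymp X_j$ serves instead.
Differentiating (\ref{chain}) gives
\[
\tau_j\dot V_j=2X_{j-1}V_{j-1}-D_jV_j-X_jV_{j+1}+\dot F_j .
\]
At the forced site the first term is replaced by a damping term. Put
$\rho=9/10$, $W_j=\rho^j$ for $j\le0$, $W_j=2^{-j}$ for $j\ge0$, and
$\LL=\sum_{j\ge-i}W_j\tau_jV_j^2$. Then
\begin{align*}
\tfrac12\dot\LL\le{}&-\sum_{j\ge-i}W_jD_jV_j^2
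+(2\rho-1)\sum_{-i\le j<0}W_jX_jV_jV_{j+1}\\
&+2W_{-i}X_{-i-1}V_{-i-1}V_{-i}+\sum_{j\ge-i}W_jV_j\dot F_j ,
\end{align*}
where the boundary term is absent if the chain has no site $-i-1$. The
cross terms with $j\ge0$ have cancelled exactly. This is why nothing more
needs to be known about the viscous subrange.

For $j<0$ the numbers $X_j,D_j,D_{j+1}$ agree to within 1\% if $\sigma_*$
was chosen small enough. Since $(2\rho-1)/\sqrt\rho<0.85$, the second sum
is at most 0.9 times the modulus of the first. The weights satisfy
$\rho\theta>1$ and $\theta^2<2$. So (\ref{env}) gives $\LL\le C\eta^2$,
uniformly in $i$, and $\sum W_j\dot F_j^2/D_j\le C\lambda^2$. If
$\eta i\le1$, then (\ref{rates}) gives $\Gamma_j\ge c\theta^{-i}$ for
$j\ge-i$. Altogether
\[
\dot\LL\le-c\theta^{-i}\LL+C\eta^2(\rho\theta^2)^{-i}+C\lambda^2,
\]
and therefore
\begin{equation}
\LL(t_*)\le C\eta^2\big[\exp(-c\theta^{-i}t_0)+(\rho\theta)^{-i}
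+\theta^i/C_2^2\big].
\label{Lyap}
\end{equation}
If the interval reaches back to $t=0$, we start there. Then
$\LL\le C\lambda^2$ by (\ref{init}), and (\ref{Lyap}) still holds. Choosing
$i$, $t_0$ and $C_2$ large, in this order, makes the bracket as small as we
like. As $0\le n\le C$ and $X_n\asymp1$, this gives
$|h_n|<\eta s_n\Gamma_n$, a contradiction. So (\ref{trap}) holds for all
times. From now on constants may depend on $C_1$, $C_2$ and $m_0$.

\medskip
(vii) {\it Flux fluctuations in the ISR.} By (\ref{near}) and induction on
$n$, $X_n\ge ce^{-C\eta n}$ as long as $\sigma_n$ is small. Since
$\nu_n\asymp\nu k_n^{4/3}$, we get at all times
\begin{equation}
\sigma_n\le\nu^{\chi/2}\qquad\hbox{for }k_n\le Re^{3/4-\chi/2}.
\label{isr}
\end{equation}
We take $\nu$ so small that $\nu^{\kappa\chi/2}\le\lambda^2$. In this range
we then have $|\ln M_j|\le C|\lambda|$, and equality holds in (\ref{avg}).

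Let $\lambda>0$. On each time interval of local length $1/\lambda$,
Gronwall's inequality shows that $\ln Q$ follows, up to $o(1)$, the logistic
equation $d\ln Q/d(\lambda t)=g_*(1-Q/Q_*)$. Outside any neighbourhood of
$\ln Q_*$ this equation moves $\ln Q$ towards $\ln Q_*$ by a definite amount
per interval. So after a transient $Q_l=Q_*+o(1)$ on all levels in the range
(\ref{isr}). Using $\bar x_0^2\bar x_1=1/g_0=\sqrt{10}/8+o(1)$, we find in
local units
\[
F_1=-\lambda f\sin2\varphi+o(\lambda),\qquad f=3Q_*/4,
\]
whereas $F_0$ and $F_2$ are $O(\lambda^2)$.

The response of the infinite chain to one such force is given by
\begin{equation}
\ii\Omega\tau_jR_j=2R_{j-1}-R_j-R_{j+1}+\delta_{j1},\qquad j\in\mathbb Z,
\label{R}
\end{equation}
with $\Omega$ and $\tau_j$ taken at $\lambda=0$. Multiply by
$\rho^j\bar R_j$, sum, and take the real part. For $\rho=1/2$ and for
$\rho=9/10$ this bounds $\sum\rho^j|R_j|^2$, as in step (vi). The bounds
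hold uniformly for finite sections of (\ref{R}). A limit of these is a
solution obeying both bounds, and it is unique by the same estimate. The
flux response $\pi_j=2R_j+R_{j+1}$ satisfies
\[
\pi_j-\pi_{j-1}=\delta_{j1}-\ii\Omega\tau_jR_j,\qquad
R_j=\tfrac12\sum_{n\ge0}(-\tfrac12)^n\pi_{j+n}.
\]
Hence $|R_j|+|\pi_j|\le C2^{j/2}$ for $j\le0$. For $j\to\infty$, $R_j$ is
bounded and $\pi_j$ converges exponentially to a limit $\pi_\infty$.

This limit is {\it not zero}. Otherwise
$\sup_{j\ge n}|R_j|\le\Omega\sum_{j>n}\tau_j\cdot\sup_{j\ge n}|R_j|$ for
$n\ge1$, so that $R_j=0$ for large $j$. Then (\ref{R}) gives $R_j=0$ for
all $j\ge1$. The identity $\sum2^{-j}|R_j|^2=\frac12{\rm Re}\,R_1$ now gives
$R=0$, in contradiction with (\ref{R}) at $j=1$.

Let $\Phi_l=\Pi_{8l-1}$ be the energy flux into level $l$. Fix an integer
$L\ge1$ and put $\Delta=\Phi_{l+L}/\Phi_l-1=O(L\lambda)$. We claim that
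there are $t_0$ and $l_0$, depending on $L$, such that
\begin{equation}
\frac1{t_0}\int_{t_1}^{t_1+t_0}\Delta^2dt
=\tfrac12\lambda^2\big(f^2|\pi_\infty|^2L+O(1)\big)
\label{var}
\end{equation}
in local units. Here $\lambda$ is small, $l\ge l_0$,
$k_{8l}\le Re^{3/4-\chi}$, $t_1$ is late, and $O(1)$ is independent of $L$.

To prove this, take any sequence with $\lambda\to0$ and $l\to\infty$, and
shift $t_1$ to 0. For fixed $j$ the functions $U_j=(X_j-1)/\lambda$ and
their first two derivatives are bounded on bounded time intervals. A
subsequence converges to a solution of
\[
\tau_j\dot U_j=2U_{j-1}-U_j-U_{j+1}
-f\sum_{n\in\mathbb Z}\delta_{j,8n+1}\sin(\Omega_nt+\psi_n),\qquad
\Omega_n=\theta^{8n}\Omega,
\]
with some phases $\psi_n$. It satisfies $|\dot U_j|\le C\theta^j$ for all
$j\in\mathbb Z$ and all real $t$. The series
\[
-f\sum_n{\rm Im}\big[\ii\Omega_nR_{j-8n}e^{\ii(\Omega_nt+\psi_n)}\big]
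\]
solves the same differentiated equation as $\dot U_j$. It obeys the same
bound, because $\theta<\sqrt2$. The difference of the two solves the
homogeneous equation for all $t$. The estimate leading to (\ref{Lyap}), now
without force and with $t_0\to\infty$, gives $\LL\le C(\rho\theta)^{-i}$ for
every $i$. So the difference vanishes. Summing the equations for $U_j$ over
$0\le j<8L$ we obtain
\[
\Delta/\lambda\to-f\sum_n{\rm Im}\big[(\pi_{8(L-n)-1}-\pi_{-8n-1})
\,e^{\ii(\Omega_nt+\psi_n)}\big].
\]
The coefficients are absolutely summable and the frequencies are distinct.
So for $t_0\to\infty$ the mean square tends, uniformly in the phases, to
\[
\tfrac12f^2\sum_n|\pi_{8(L-n)-1}-\pi_{-8n-1}|^2
=\tfrac12f^2|\pi_\infty|^2L+O(1).
\]
Fix $t_0$ so that it is within 1 of this limit. As the sequence was
arbitrary, (\ref{var}) follows. No assumption on the statistics of the
phases has been made.

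\medskip
(viii) {\it The moments for $\lambda>0$.} Put $s=m/3$ and $\Phi=\Phi_l$. By
Taylor's formula
\[
\langle\Phi_{l+L}^s\rangle=\langle\Phi^s\rangle
+s\langle\Phi^s\Delta\rangle
+\tfrac12s(s-1)(1+o(1))\langle\Phi^s\Delta^2\rangle .
\]
For the last term we cut the time axis into consecutive intervals of local
length $t_0$. On each of them $\Phi^s$ is constant up to a factor $1+o(1)$,
so (\ref{var}) applies.

The linear term could be of order $\lambda$, but energy conservation makes
it smaller. Let $E$ be half the sum of the squared amplitudes on the levels
$l,\dots,l+L-1$. Then $\Phi\Delta=-\dot E+O(\nu^{\chi/2}\Phi)$, where the
last term is the dissipation and its constant may depend on $L$. Write
$E=\bar E\Phi^{2/3}+\tilde E$, with $\bar E=\frac12\sum\tau_j$ summed over
the same levels. We have
$X_j^2=\Phi^{2/3}\exp[O(\lambda(1+j-8l))]$, and the $\tau_j$ decrease
geometrically. The oscillators hold a fraction $O(\lambda)$ of the energy.
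Thus, uniformly in $L$,
\[
|\tilde E|\le C\lambda\tau_{8l}\Phi^{2/3},\qquad
|\dot\Phi|\le C\lambda\Phi^{4/3}/\tau_{8l}.
\]
The expression $\Phi^{s-1}d(\Phi^{2/3})/dt$ is a total derivative and has
mean zero. Integrating the remainder by parts,
\[
|\langle\Phi^{s-1}\dot E\rangle|
=|s-1|\,|\langle\Phi^{s-2}\dot\Phi\tilde E\rangle|
\le C|s-1|\lambda^2\langle\Phi^s\rangle .
\]
We conclude that
\begin{equation}
\ln\frac{\langle\Phi_{l+L}^s\rangle}{\langle\Phi_l^s\rangle}
=\tfrac14s(s-1)\lambda^2\big(f^2|\pi_\infty|^2L+O(1)\big)+O(\nu^{\chi/2}).
\label{rec}
\end{equation}
Choose $L$ so large that the $O(1)$ term is at most
$\chi f^2|\pi_\infty|^2L$, and then $\lambda$ small. Now sum (\ref{rec})
over consecutive blocks of $L$ levels. There are $O(\ln Re)$ blocks, so the
viscous errors add up to less than 1. The first $l_0$ levels and an
incomplete last block contribute a bounded amount. On level $l$ the chain
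amplitudes are $|\u(\p)|\asymp p^{-1/3}\Phi_l^{1/3}$, and
$\ln p=l\ln32+O(1)$. This proves (\ref{main}) with
\begin{equation}
\mu_0=\frac{f^2|\pi_\infty|^2}{2\ln32}
=\frac{9\,Q_*^2\,|\pi_\infty|^2}{32\ln32}>0 .
\label{mu0}
\end{equation}

(ix) {\it The case $\lambda<0$, and the structure functions.} For
$\lambda<0$, (\ref{Z}) shows that every $z_l$ becomes negative in finite
time and stays so. By (\ref{I}), $y_l$, $w_l$ and their derivatives then
decay exponentially. Differentiate (\ref{amp}) and consider
\[
\LL'=\sum_j2^{-j}\dot x_j^2+\sum_l2^{-8l-1}\dot z_l^2 .
\]
In $d\LL'/dt$ all products of two different velocities $\dot x_j,\dot z_l$
cancel. The diagonal terms are negative, since $x_j>0$ and $\lambda z_l>0$.
The terms containing $y_l,w_l$ are exponentially small. So $\LL'$ decays
exponentially and the flow tends to a steady state. There the energy
balance gives $\Phi_{l+1}=\Phi_l(1-O(\nu^{\chi/2}))$ with $\Phi_0=1$. Hence
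$|\u(\p)|\asymp p^{-1/3}$ along the chain in the ISR, which is (\ref{main})
with $\mu=0$.

Finally let $r=1/k_n$, for either sign of $\lambda$. By (\ref{shape}) and
(\ref{near}), $x_j\le Cx_n(k_j/k_n)^{-1/3}e^{C\eta|j-n|}$ for all $j$. The
oscillator amplitudes on level $l$ are at most $Cx_{8l}$. So at each time
\[
\sup_\x|\v_r|\le\sum_{\p\in K}|\u(\p)|\min(2,pr)\le Cx_n .
\]
The orbit $x_n$ contains a vector with $1/\sqrt3\le|\p\cdot\r|\le1$. By
Parseval's identity the space average of $|\v_r|^2$ is therefore at least
$cx_n^2$. The two bounds show that the space average of $|\v_r|^m$ is
$\asymp x_n^m$ for all $0\le m\le m_0$. This completes the proof.

\medskip
Two conclusions follow for the alternative posed in \cite{gl}.

First, the opening of phase space is not necessary for ISR intermittency.
Our sets have 264 wave vectors per level, about 53 per octave, compared
with 86 per octave in \cite{gl}. The lengths within a triad differ by a
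factor of at most about $\sqrt5$. Nevertheless the corrections persist as
$Re\to\infty$.

Second, the form of the nonlinearity does not by itself enforce K41
scaling, and it does not enforce anomalous scaling either. The sets with
$\lambda>0$ and $\lambda<0$ have the same number of modes and the same
triads. In both cases the energy and the mean dissipation are of order one
for all $Re$. What differs is whether each level modulates the flux passing
through it. If it does, the modulation reaches all smaller scales, because
$\pi_\infty\ne0$, and the contributions of the levels multiply.

The theorem also shows that arbitrarily small corrections can be genuine.
The values $-0.007$, $-0.016$, $-0.033$ reported in \cite{gl} for
$m=6,8,10$ are close to (\ref{k62}) with $\mu\approx0.008$. This is only an
observation, since our proof does not cover that wave set.

The limits of the result should be kept in mind. The wave set is designed
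for the purpose, and its scale ratio is 32 rather than 2. The flows are
symmetric, and we do not claim stability against perturbations which break
the symmetry. The intermittency is weak and it is temporal, as step (ix)
shows. The exponents are determined up to the relative error $\chi$; we have
not shown that they converge at fixed $\lambda>0$. Nothing is proved about
the untruncated Navier-Stokes equation.

To summarize, the inertial range corrections of a reduced wave vector set
have been derived from the equation of motion, without noise, closure or
statistical hypothesis. Within one family of sets they vanish on one side
of a threshold. On the other side they follow the log-normal law to leading
order, with the intermittency exponent $\mu_0\lambda^2$ given by
(\ref{mu0}).

\newpage
\centerline{{\bf Table 1}}
\begin{center}
\begin{tabular}{|l|l|c|c|r|l|}
\hline
name & orbit & depth & count & $k^2$ & $g_j$\\
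\hline
$x_0$ & $T(\alpha,\beta)$ & 0 & 3 & 6 & $8/\sqrt{10}$\\
$x_1$ & $S(A,B)$ & 1 & 2 & 10 & $6/\sqrt{11}$\\
$x_2$ & $T(2B,A)$ & 1 & 2 & 22 & $12/\sqrt{13}$\\
$x_3$ & $S(4B,2A)$ & 3 & 1 & 52 & $12\sqrt{2/11}$\\
$x_4$ & $T(4A,4B)$ & 5 & 3 & 176 & $24/\sqrt5$\\
$x_5$ & $S(8\alpha,8\beta)$ & 6 & 2 & 320 & $16\sqrt{2/3}$\\
$x_6$ & $T(16\beta,8\alpha)$ & 6 & 2 & 768 & $16\sqrt2$\\
$x_7$ & $S(32\beta,16\alpha)$ & 8 & 1 & 2048 & $64/\sqrt3$\\
\hline
$z$ & $T(2\beta,B)$ & 1 & 2 & 6 & \\
$y$ & $S(\beta,B)$ & 0 & 1 & 2 & \\
$w$ & $S(\alpha,2B)$ & 0 & 1 & 8 & \\
\hline
\end{tabular}
\end{center}

\noindent
The eleven orbits of $K_0$. The chain continues with
$x_8=T(32\alpha,32\beta)$. The depth is defined in step (i), and the count
is the number of components of a vector which have this depth. The squared
wave numbers and the chain couplings $g_j$ are their limits for
$\lambda\to0$, with $k_{j+8}=32k_j$ and $g_{j+8}=32g_j$.

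\end{document}
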